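# Sharp density bounds in rotated strong multiplicity one for GL(2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi_1,\pi_2$ be unitary cuspidal automorphic representations of $\mathrm{GL}_2$ over a number field, with Hecke eigenvalues $a_v,b_v$. For every $\alpha\notin2\pi\mathbb Z$ we determine the optimal lower bound for the density of primes with $a_v\ne e^{i\alpha}b_v$. We do the same for non-dihedral pairs, for twist-inequivalent pairs, and for pairs with both properties. The answers depend only on the order of $e^{i\alpha}$, and they improve Wong's bounds at every such angle. The Ramanujan conjecture is not assumed.

## 1. Introduction

Let $F$ be a number field, and let $\pi_1,\pi_2$ be unitary cuspidal automorphic representations of $\mathrm{GL}_2(\mathbb A_F)$. Write $a_v,b_v$ for the traces of their Satake parameters at a prime $v$ where both are unramified. Put
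$$S_\alpha=\{v: a_v\ne e^{i\alpha}b_v\}.$$
We write $\underline\delta,\overline\delta,\delta$ for lower, upper and ordinary Dirichlet density.

**Previous results.** For $\pi_1\not\simeq\pi_2$, Ramakrishnan [R1] proved $\underline\delta(S_0)\ge1/8$. Walji [Wa1] obtained $1/4$ for non-dihedral pairs, $2/9$ for twist-inequivalent pairs, and $2/5$ for pairs with both properties. These four bounds are sharp.

For other angles, the best bounds I know of are Wong's [Wo, Theorems 1.1 and 1.4]. They are functions of $\cos\alpha$ and $\cos2\alpha$. For arbitrary distinct pairs, his bound is
$$\underline\delta(S_\alpha)\ge\frac1{6+2\max(\cos2\alpha,0)+8\max(-\cos\alpha,0)}\ge\frac1{16}.$$
On the four classes of pairs above, his bounds never exceed $1/6$, $1/3$, $1/4$ and $1/2$ respectively. Tsang [Ts] later proved the sharp bound $1/8$ for the smaller set $\{|a_v|\ne|b_v|\}$ when the pair is twist-inequivalent.

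**The new result.** We use the convention $1/\infty=0$.

**Theorem.** *Let $e^{i\alpha}$ have order $n\in\{2,3,\dots,\infty\}$ in $\mathbb C^\times$. Under hypothesis $j$ below, $\underline\delta(S_\alpha)\ge d_j(n)$.*

| $j$ | Hypothesis on $\pi_1,\pi_2$ | $d_j(n)$ | Exceptional values |
|---|---|---|---|
| 1 | none | $\frac14\left(1-\frac1n\right)$ | none |
| 2 | both non-dihedral | $\frac58\left(1-\frac1n\right)$ | none |
| 3 | not twist-equivalent | $\frac38-\frac1{8\,\mathrm{lcm}(2,n)}$ | $d_3(2)=\frac9{32},\ d_3(4)=\frac5{16}$ |
| 4 | both non-dihedral, and not twist-equivalent | $\frac34-\frac7{20n}$ | $d_4(2)=\frac{15}{32},\ d_4(4)=\frac{41}{64},\ d_4(6)=\frac{31}{48}$ |

*For each $j$ and each such $\alpha$, equality is attained by a pair of non-isomorphic representations over $\mathbb Q$.*

Each row strictly improves Wong's bound for that class at every $\alpha\notin2\pi\mathbb Z$. For example, at $\alpha=\pi$ his constants $\frac1{16},\frac16,\frac2{13},\frac25$ become $\frac18,\frac5{16},\frac9{32},\frac{15}{32}$.

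Row 4 for even $n\ge8$ uses Arthur's classification for $\mathrm{Sp}_4$ [Ar], whose remaining inputs are supplied by the preprints [AG+, HD]. Nothing else in the paper depends on it. Without it, we obtain $\frac34-\frac{13}{30n}$ for those entries.

**Method.** We use Rankin–Selberg moments, as in [R1, Wa1, Wo]. The additional observation is that $a_v=e^{i\alpha}b_v\ne0$ forces the quotient of the central characters to equal $e^{2i\alpha}$ at $v$. We therefore estimate separately on each fibre of that character. Solvable pairs are treated by group theory, and the others by explicit polynomial majorants. Two-variable polynomials of restricted degree are used for a related purpose by Blomer, Brumley and Radziwiłł [BBR, §7].

## 2. Preliminaries

All Hecke characters are unitary, and finitely many primes are discarded throughout. For a function $f$ on primes, put
$$\mathbb E f=\lim_{s\to1^+}\frac{\sum_v f(v)Nv^{-s}}{\log(1/(s-1))}$$
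when the limit exists. Thus $1_A\le f$ implies $\overline\delta(A)\le\mathbb Ef$, and $1_A\ge f$ implies $\underline\delta(A)\ge\mathbb Ef$.

For $\pi$ with central character $\omega$, set
$$\mathrm{Ad}\,\pi=\mathrm{Sym}^2\pi\otimes\omega^{-1},\qquad A^3\pi=\mathrm{Sym}^3\pi\otimes\omega^{-1},\qquad A^4\pi=\mathrm{Sym}^4\pi\otimes\omega^{-2}.$$
We use the following standard results.

**(P1)** [GJ, KS1, Ki, KS2] These three lifts are automorphic, and $\mathrm{Ad}\,\pi$ is cuspidal exactly when $\pi$ is non-dihedral. If all three are cuspidal, we call $\pi$ *general*. Otherwise $\pi$ comes from a Weil group representation of dihedral, tetrahedral or octahedral type. In the last two cases, this is a twist of an Artin representation with projective image $\mathfrak A_4$ or $\mathfrak S_4$.

**(P2)** [R2] We have $\mathrm{Ad}\,\pi_1\simeq\mathrm{Ad}\,\pi_2$ if and only if $\pi_1,\pi_2$ are twist-equivalent. If they are non-dihedral and twist-inequivalent, then $\pi_1\boxtimes\pi_2$ is cuspidal on $\mathrm{GL}_4$.

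**(P3)** [JS, Sh] For the unitary cuspidal representations $\Pi,\Pi'$ used below, $\mathbb E[\operatorname{tr}\Pi\cdot\overline{\operatorname{tr}\Pi'}]$ is $1$ if $\Pi\simeq\Pi'$ and $0$ otherwise.

To deduce (P3) from the order of the Rankin–Selberg $L$-function at $s=1$, one must discard prime powers. Let $r_v$ be the largest modulus of a Satake parameter of $\pi_1$ or $\pi_2$. Then $r_v\le Nv^{1/9}$ by [KS2], and all our representations have parameters bounded by $r_v^4$. Prime powers therefore contribute
$$\ll\sum_v r_v^{16}Nv^{-2}\le\sum_v r_v^8Nv^{-10/9}.$$
This converges, because $r_v^8\ll1+\sum_i|\operatorname{tr}A^4\pi_{i,v}|^2$.

**(P4)** (Hecke) Let Hecke characters $\lambda_1,\dots,\lambda_r$ generate a group $B$, and let $|\xi_j|=1$. The set $\{\lambda_j=\xi_j\text{ for all }j\}$ has density $1/|B|$ if $\lambda_j\mapsto\xi_j$ extends to a homomorphism on $B$. Otherwise it is empty.

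If $\lambda$ has finite order $m$ and $\xi^m=1$, the fibre $R=\{\lambda=\xi\}$ has indicator $\frac1m\sum_{j=0}^{m-1}(\lambda/\xi)^j$. Call $f$ *balanced* if $\mathbb E[f\lambda]=0$ for every Hecke character $\lambda\ne1$. For such $f$ we have $\mathbb E[f1_R]=\delta(R)\,\mathbb Ef$.

**Notation.** Put $\zeta=e^{i\alpha}$ and $S=S_\alpha$, and let $M=\{a=\zeta b\}$ be the complement of $S$. Let $\omega_i$ be the central character of $\pi_i$. Set
$$X=|a|^2,\qquad x=X-1=\operatorname{tr}\mathrm{Ad}\,\pi_1,\qquad x_4=x^2-x-1=\operatorname{tr}A^4\pi_1,$$
and define $Y,y,y_4$ likewise for $\pi_2$. We have $a^2=\omega_1X$ and $\operatorname{tr}A^3\pi_1=a(X-2)$.

Suppose $\pi_1$ is tetrahedral or octahedral. Its projective image $\Gamma$ contains the normal Klein four-group $V$, and $\Gamma/V\subset\mathfrak S_3$. On a coset of $V$, the distribution of $X$ is as follows:
$$\begin{array}{ll}
\text{over the identity:}&X=4,\,0\text{ with probabilities }\tfrac14,\,\tfrac34;\\
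\text{over a transposition:}&X=2,\,0\text{ with probabilities }\tfrac12,\,\tfrac12;\\
\text{over a 3-cycle:}&X=1.
\end{array}\tag{1}$$

**Lemma 1.** *Let $\pi_1,\pi_2$ be non-dihedral.*

1. *If $\mathrm{Ad}\,\pi_1$ is a twist of $\mathrm{Ad}\,\pi_2$, then $\pi_1$ is a twist of $\pi_2$.*
2. *If $\pi_1$ is general, then $\mathrm{Ad}\,\pi_1$ and $A^4\pi_1$ have no nontrivial self-twists.*
3. *Suppose both are general and $A^k\pi_1\simeq A^k\pi_2\otimes\chi$ with $k=3$ or $4$. Then $A^4\pi_1\simeq A^4\pi_2$. If $k=3$, then also $\chi^2=\omega_1/\omega_2$.*

*Proof.* Let $\Pi\simeq\Pi'\otimes\chi$, where $\Pi,\Pi'$ are self-dual of odd degree with trivial central character. Then $\chi$ has odd order and $\chi^2$ is a self-twist of $\Pi'$. Hence $\chi$ is also a self-twist, and $\Pi\simeq\Pi'$. This gives part 1, by (P2), and the case $k=4$ of part 3.

For $k=3$, take exterior squares. Since $\wedge^2A^3\pi_i=(A^4\pi_i\boxplus1)\otimes\omega_i$, comparing cuspidal constituents gives both assertions.

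For part 2, a self-twist $\lambda$ of $\mathrm{Ad}\,\pi_1$ satisfies $1=\mathbb E[x^2\lambda]=\mathbb E[(1+x+x_4)\lambda]$, so $\lambda=1$. A nontrivial self-twist of $A^4\pi_1$ would cut out a cyclic quintic extension $E$. By cyclic base change [AC], $\pi_{1,E}$ and $\mathrm{Ad}\,\pi_{1,E}$ would be cuspidal, while $A^4\pi_{1,E}$ would be a sum of five characters. By (P1), $\pi_{1,E}$ would be tetrahedral or octahedral. In both cases $A^4\pi_{1,E}$ has a cuspidal constituent of degree 3, a contradiction. ∎

## 3. Twists

**Proposition 2.** *Let $\chi$ be a Hecke character, and let $\xi$ be a complex number of modulus one and order $k\in\{1,2,\dots,\infty\}$. Then $\{a\ne0,\ \chi\ne\xi\}$ has lower density at least $\frac14(1-\frac1k)$. If $\pi_1$ is non-dihedral, it has lower density at least $\frac58(1-\frac1k)$.*

*Proof.* Let $R=\{\chi=\xi\}$ have density $1/m$. Either $m=\infty$, or $\chi$ has order $m$ and $k\mid m$.

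*Dihedral case.* Here $X\le4$ and $\mathbb EX=1$, so it suffices to show $\mathbb E[X1_R]\le1/k$. This is clear if $m=\infty$. Otherwise let $d\ge1$ be least such that $\chi^d$ is a self-twist of $\pi_1$. Then
$$\mathbb E[X1_R]=\frac1m\sum_{0\le j<m,\ d\mid j}\xi^{-j}.$$
This equals $1/d$ if $k\mid d$, and $0$ otherwise.

*General case* (compare [Wa2]). The function $(1-x+x_4)^2/9$ equals $1$ where $a=0$. It has mean $1/3$ and is balanced by Lemma 1. The lower density is therefore at least $\frac23(1-\frac1m)$.

*Tetrahedral and octahedral cases.* By (1), $\{a\ne0\}$ has density $3/4$ or $5/8$ respectively. This settles $m=\infty$. For finite $m$, the Frobenius elements of primes in $R$ are equidistributed in a coset of a normal subgroup of $\Gamma$ whose quotient is cyclic of order dividing $m$.

In the tetrahedral case, the required density is $\frac34(1-\frac1m)$ if $3\nmid m$. If $3\mid m$, it is at least $\frac34-\frac1m\ge\frac58(1-\frac1m)$.

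In the octahedral case, it is $\frac58-\frac wm$ with $w=\frac58,\frac12,\frac34$ according as the coset is $\mathfrak S_4$, $\mathfrak S_4\setminus\mathfrak A_4$ or $\mathfrak A_4$. In the last case the sign character is $\chi^{m/2}$ and $\xi^{m/2}=1$, so $m\ge2k$. In all three cases $w/m\le5/(8k)$. ∎

## 4. Twist-inequivalent pairs with a dihedral member

**Proposition 3.** *If $\pi_1,\pi_2$ are twist-inequivalent and at least one is dihedral, then $\underline\delta(S)\ge d_3(n)$.*

Interchanging the representations replaces $\zeta$ by $\bar\zeta$. We may therefore assume that $\pi_2$ is dihedral.

### 4.1. The case of non-dihedral $\pi_1$

Let $\kappa$ be a quadratic self-twist of $\pi_2$. Where $\kappa=-1$, we have $b=0$, so $1_S\ge1-(1-x)^2/4$. Where $\kappa=1$, we use $1_S\ge(Y-X)/4$.

A self-twist of $\mathrm{Ad}\,\pi_1$ has order dividing 3, so $\mathbb E[x^2\kappa]=0$. Also $\mathbb E[x\kappa]=0$ and $\mathbb E[Y1_{\kappa=1}]=1$. Hence
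$$\underline\delta(S)\ge\tfrac14+\tfrac18=\tfrac38.$$

### 4.2. Two dihedral representations with no common inducing field

Let $\Lambda_i$ be the group of self-twists of $\pi_i$, of order $l_i\in\{2,4\}$. By assumption $\Lambda_1\cap\Lambda_2=1$. Let $P_i$ be the set of primes at which all characters in $\Lambda_i$ equal $1$. The trace of $\pi_i$ vanishes off $P_i$.

The representation $\pi_i\boxtimes\tilde\pi_i$ is a multiplicity-free sum of $h_i$ cuspidal constituents, where $h_i=3$ if $l_i=2$ and $h_i=4$ if $l_i=4$. Thus $\mathbb EX^2=h_1$, and $\mathbb E[X^2\lambda]\ge0$ for every Hecke character $\lambda$. It follows that
$$\mathbb E[X1_{P_2^c}]=1-1/l_2,\qquad \mathbb E[X^21_{P_2^c}]\le h_1(1-1/l_2).$$
Apply $1_{X\ne0}\ge2X/h_1-X^2/h_1^2$, and then interchange the representations. The disjoint subsets $\{a\ne0\}\setminus P_2$ and $\{b\ne0\}\setminus P_1$ of $S$ together contribute at least
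$$\frac{1-1/l_2}{h_1}+\frac{1-1/l_1}{h_2}.$$

This equals $3/8$ unless $l_1=l_2=2$, when it equals $1/3$. In that case $\mathbb E[|a-\zeta b|^21_{P_1\cap P_2}]=1$ and $|a-\zeta b|^2\le16$. So $S\cap P_1\cap P_2$ contributes at least $1/16$ more, and again $\underline\delta(S)\ge3/8$.

### 4.3. A common inducing field

Let $\pi_i$ be induced from a Hecke character $\nu_i$ of a quadratic extension $K$. Write $\nu'$ for the conjugate of a character $\nu$ under $\mathrm{Gal}(K/F)$. Put
$$\theta_i=\nu_i/\nu_i',\qquad\phi_1=\nu_1/\nu_2,\qquad\phi_2=\nu_1/\nu_2'=\phi_1\theta_2,$$
$$\epsilon_1=\phi_1/\phi_1'=\theta_1/\theta_2,\qquad\epsilon_2=\phi_2/\phi_2'=\theta_1\theta_2.$$
Cuspidality gives $\theta_i\ne1$. Twist-inequivalence gives $\epsilon_i\ne1$, since a conjugation-invariant character factors through the norm. Conjugation acts by inversion on $\Theta=\langle\theta_1,\theta_2\rangle$.

An unordered pair of complex numbers of modulus one is determined by its sum, when that sum is nonzero. So the split primes in $M$ correspond to the primes of $K$ in $C=C_0\cup C_1\cup C_2$, where
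$$C_0=\{\theta_1=\theta_2=-1\},\qquad C_i=\{\phi_i=\zeta,\ \epsilon_i=1\}\quad(i=1,2).$$
All inert primes lie in $M$. Writing $\delta_K$ for density over $K$, we get $\delta(S)=\frac12(1-\delta_K(C))$. We must prove
$$\delta_K(C)\le\begin{cases}7/16&n=2,\\ 3/8&n=4,\\ \frac14+\frac1{4\,\mathrm{lcm}(2,n)}&\text{otherwise.}\end{cases}\tag{2}$$

**Case A: some $\theta_i$ is quadratic.** One of $|a|,|b|$ takes only the values $0$ and $2$. Hence $C\subset C_0\cup C_*$, where $C_*=\{\theta_1=\theta_2=1,\ \phi_1=\zeta\}$. By (P4),
$$\delta_K(C_0)\le\frac1{|\Theta|},\qquad\delta_K(C_*)\le\frac1{n|\Theta|}.$$
The order of $\Theta$ is infinite, or even and at least 4. If $|\Theta|\ge6$ or $C_0$ is empty, then $\delta_K(C)\le1/4$.

Otherwise $\Theta$ is a Klein four-group. If $\delta_K(C_*)>0$, it equals $1/(4nk)$ for an integer $k\ge1$. If $k=1$, then $\phi_1^n\in\Theta$ is conjugation-invariant, so $\epsilon_1^n=1$ and $n$ is even. Thus $\delta_K(C_*)\le1/(4\,\mathrm{lcm}(2,n))$, and (2) follows.

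**Case B: neither $\theta_i$ is quadratic.** Now $\epsilon_2\ne\epsilon_1^{\pm1}$, so $\Theta_0=\langle\epsilon_1,\epsilon_2\rangle$ has order at least 4. By (P4),
$$\delta_K(C_0)\le\frac1{2|\Theta_0|}\le\frac18.$$
If $C_i$ has positive density, then $\delta_K(C_i)=1/(nk_i)$. Here $k_i$ is the order of the kernel of the homomorphism $\phi_i\mapsto\zeta$, $\epsilon_i\mapsto1$. This kernel contains $\epsilon_i$ and $\phi_i^n$, so $k_i\ge2$. Put $k_i=\infty$ if the density is zero.

Suppose neither $k_i$ is 2. If $k_i=3$, then $\epsilon_i$ has order 3. According as none, one or both of the $k_i$ equal 3, we have $|\Theta_0|\ge4,6,9$. Correspondingly, $\delta_K(C)$ is at most
$$\frac18+\frac1{2n},\qquad\frac1{12}+\frac7{12n},\qquad\frac1{18}+\frac2{3n}.$$
Each is below $7/16$ for $n=2$, and at most $\frac14+\frac1{8n}$ for $n\ge3$.

Suppose instead that some $k_i$ is 2. Replacing $\nu_2$ by $\nu_2'$ if necessary, take $i=1$. Then $\epsilon_1$ is quadratic and $\phi_1^n\in\{1,\epsilon_1\}$ is conjugation-invariant, so $n$ is even. The bound $\delta_K(C)\le\frac18+\frac1n$ proves (2) for all even $n\ge4$.

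It remains to treat $n=2$. On $C_0$ we have $\phi_1=\pm1$ and $\phi_2=-\phi_1$, so $C_0\subset C_1\cup C_2$. If $k_2\ge3$, then $\delta_K(C)\le\frac14+\frac16<\frac7{16}$. If $k_2=2$, the relation $\phi_2^2/\phi_1^2=\epsilon_2/\epsilon_1$ forces $\phi_i^2=\epsilon_i$ for both $i$. Then $\phi_1,\phi_2$ generate $(\mathbb Z/4)^2$, and $\delta_K(C)=\frac14+\frac14-\frac1{16}=\frac7{16}$.

This proves Proposition 3. ∎

## 5. Twist-inequivalent non-dihedral pairs

Put $c(n)=1-d_4(n)$. Thus $c(2)=\frac{17}{32}$, $c(4)=\frac{23}{64}$, $c(6)=\frac{17}{48}$, and otherwise $c(n)=\frac14+\frac7{20n}$.

**Proposition 4.** *If $\pi_1,\pi_2$ are non-dihedral and twist-inequivalent, then $\overline\delta(M)\le c(n)$.*

We always have $c(n)\ge\frac14+\frac7{20n}$, and $c(N)\le c(n)$ when $n\mid N$ or $N=\infty$. For even $N$,
$$\max\Big\{\frac3{16}+\frac{11}{16N},\ \frac7{32}+\frac{15}{32N},\ \frac15+\frac{92}{145N}\Big\}\le c(N),\qquad \frac3{16}+\frac1N\le c(N)\ \text{ if }6\mid N.\tag{3}$$
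To verify (3), check $N=2,4,6,8,12$ and use linearity in $1/N$ for larger $N$.

Set
$$\psi=\omega_1/\omega_2,\qquad T=\{\psi=\zeta^2\},\qquad Z=\{a=b=0\}.$$
Since $a^2=\omega_1X$ and $b^2=\omega_2Y$, we have
$$M\subset Z\cup T.$$
Write $\delta(T)=1/m$. If $m=\infty$, only $Z$ contributes to the density of $M$. Otherwise $\psi$ has order $m$ and $n\mid2m$. In either case, the bound $\overline\delta(M)\le c(2m)$ would suffice.

### 5.1. Neither representation is general

We may assume that $\pi_1,\pi_2$ come from Artin representations. If $m<\infty$, a common twist achieves this, because $\psi$ has finite order. If $m=\infty$, we may compute $\delta(Z)$ after twisting them separately.

Let $G\subset U(2)\times U(2)$ be their joint image, and $\Gamma_1,\Gamma_2$ their projective images. Let $Q_8\subset SU(2)$ be the preimage of $V$.

We claim that $G\supset Q_8\times Q_8$. Each of $\mathfrak A_4,\mathfrak S_4$ has exactly one irreducible three-dimensional representation of determinant one. By (P2), the image of $G$ in $\Gamma_1\times\Gamma_2$ is therefore not the graph of an isomorphism. Every nontrivial normal subgroup of $\Gamma_i$ contains $V$, and every proper quotient has order at most 6. Goursat's lemma now shows that the image contains $V\times V$. Taking commutators with lifts of elements of order 3 gives $Q_8\times1$ and $1\times Q_8$.

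Consequently, on each coset of $Q_8\times Q_8$, the variables $X,Y$ are independent and distributed as in (1). On $T\cap\{X=Y\ne0\}$ we have $a=\pm\zeta b$. Multiplication by $(-1,1)\in G$ exchanges the two signs. Hence
$$\delta(M)=z+\frac w{2m},\tag{4}$$
where $z=\delta(Z)$ and $w$ is the relative density of $\{X=Y\ne0\}$ in $T$. The second term is absent if $m=\infty$.

Let $H$ be the image of $G$ in $\Gamma_1/V\times\Gamma_2/V\subset\mathfrak S_3^2$, and put $P=H\cap\mathfrak A_3^2$. The normal subgroup $P$ surjects onto both factors $\mathfrak A_3$. By (1), the probabilities over its cosets are as follows.

| Coset | $X=Y=0$ | $X=Y\ne0$ |
|---|---|---|
| $P$, of order 3 | $3/16$ | $11/16$ |
| $P$, of order 9 | $1/16$ | $65/144$ |
| exactly one coordinate odd | $1/8$ | $0$ |
| both coordinates odd | $1/4$ | $1/4$ |

If $P$ has order 3, normality forces $H=P$ or $H\simeq\mathfrak S_3$. If $m<\infty$, the primes of $T$ are equidistributed in a coset of a normal subgroup of $H$ whose quotient is cyclic of order dividing $m$.

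Suppose $H\not\simeq\mathfrak S_3$. The table gives $z\le3/16$. If $3\nmid m$, the image of $T$ is a union of $P$-cosets, so $w\le11/16$. In any case $w\le1$. By (3) and (4), $\delta(M)\le c(2m)$.

Suppose $H\simeq\mathfrak S_3$. Then $z=7/32$, and $w=15/32$, $1/4$ or $11/16$ according as the image of $T$ is $H$, $H\setminus P$ or $P$. The first two cases follow from (3). In the last case, the sign character of $H$ is $\psi^{m/2}$ and equals $1$ on $T$. Thus $\zeta^m=1$, so $m\ge n$ and
$$\delta(M)\le\frac7{32}+\frac{11}{32n}\le c(n).$$

### 5.2. Exactly one representation is general

Let $\pi_1$ be general, and put $B=\{b=0\}$. The function $1_B$ is a class function on the projective image of $\pi_2$. It is therefore a linear combination of traces of characters, of dihedral representations, and of twists of $\mathrm{Ad}\,\pi_2$. By (P3) and Lemma 1,
$$\mathbb E[x1_B\lambda]=\mathbb E[x_41_B\lambda]=0$$
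for every Hecke character $\lambda$.

On $B$ we have $1_M\le(1-x)^2/4=(2-x+x_4)/4$. Hence $\overline\delta(M\cap B)\le\frac12\delta(B)\le\frac3{16}$. This settles $m=\infty$.

Let $m<\infty$. On $T\setminus B$ we have $Y\ge1$, and so
$$1_M\le\frac14\Big|1+\frac a{\zeta b}\Big|^2\le\frac14\Big(2+x+2\operatorname{Re}\frac a{\zeta b}\Big).$$
Let $\eta$ be the sign character if $\pi_2$ is octahedral, and let $\eta=1$ if it is tetrahedral. By (1),
$$1_{b\ne0}\,\frac ab=a\bar b\,\frac{7+\eta-2y}8.$$
Since $a\bar b$ is the trace of a cuspidal representation of $\mathrm{GL}_4$, this function has mean zero against every Hecke character. Thus $\overline\delta(M\setminus B)\le\frac12\delta(T\setminus B)$.

Let $k$ be the order of $\zeta^2$. Apply Proposition 2 to $\pi_2$, $\psi$ and $\zeta^2$, and then use (3):
$$\overline\delta(M)\le\tfrac12\delta(B\cup T)\le\frac3{16}+\frac5{16k}\le c(2k)\le c(n).$$

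### 5.3. Moments for two general representations

From now on both representations are general. Suppose $m<\infty$. At each $v\in T$ choose a square root of $\omega_1(v)$, and put
$$p=a/\sqrt{\omega_1},\qquad q=\zeta b/\sqrt{\omega_1}.$$
These numbers are real, and $M\cap T=\{p=q\}$.

For a polynomial $f(p,q)$, put $\mathbb E_Tf=m\,\mathbb E[1_Tf]$. Let $\langle f\rangle$ be its integral against the product of two Sato–Tate measures. Define $U_j(2\cos\theta)=\sin((j+1)\theta)/\sin\theta$. The products $U_i(p)U_j(q)$ are orthonormal for that measure.

**Lemma 5.** *Suppose $A^3\pi_1$ is not a twist of $A^3\pi_2$. Then $\mathbb E_Tf=\langle f\rangle$ for every monomial $f$ of even total degree at most 6. If $A^4\pi_1\not\simeq A^4\pi_2$, this also holds for $p^8$, $q^8$ and $p^4q^4$.*

*Proof.* Let $i,j\le4$, with $i+j$ even and positive. On $T$, the function $U_i(p)U_j(q)$ equals
$$\zeta^j\,\omega_1^{-(i+j)/2}\,\operatorname{tr}\mathrm{Sym}^i\pi_1\cdot\operatorname{tr}\mathrm{Sym}^j\pi_2.$$
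Its mean on $T$ is zero unless the two symmetric powers are twist-equivalent. By Lemma 1 and the hypotheses, that can happen only when $i=j=4$ and $A^4\pi_1\simeq A^4\pi_2$.

Next, we have
$$\mathbb E_T[U_4(p)U_2(p)]=0,\qquad\mathbb E_T[U_4(p)\,pq]=0,\qquad\mathbb E_T[U_4(p)^2]=1,$$
and likewise with $p,q$ interchanged. The first two pair cuspidal representations of different degrees, using (P2) for $pq$. The third follows from Lemma 1(2). All these values agree with the Sato–Tate integrals. The polynomials just listed span the required monomials. ∎

### 5.4. The case $A^4\pi_1\not\simeq A^4\pi_2$

The function $(1-x-y+x_4+y_4)^2/25$ equals $1$ on $Z$. By Lemma 1 it is balanced, with mean $1/5$. Thus
$$\overline\delta(M\setminus T)\le\tfrac15\left(1-\tfrac1m\right).$$
This settles $m=\infty$.

Let $m<\infty$. By Lemma 1(3), all of Lemma 5 applies. Put
$$e_1=U_2(p)+U_2(q),\qquad e_2=pq,\qquad e_3=U_4(p)+U_4(q),$$
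$$e_4=U_3(p)q+pU_3(q),\qquad e_5=U_2(p)U_2(q).$$
The polynomials $1,e_1,\dots,e_5$ are orthogonal for the product Sato–Tate measure, with squared norms $1,2,1,2,2,1$. Define
$$f=29-(p-q)^2(9+2pq)=15-5e_1+10e_2-2e_4+4e_5,$$
$$Q=f^2+4(e_4+2e_5)^2+2(e_3-2e_5)^2.$$
Then $Q\ge0$ everywhere, and $Q\ge29^2$ where $p=q$. All its terms have even total degree. Its part of degree 8 is
$$4p^2q^2(p-q)^4+4p^2q^2(p+q)^4+2(p^2-q^2)^4=2p^8+60p^4q^4+2q^8.$$
The monomials not covered by Lemma 5 have cancelled. Therefore
$$\mathbb E_TQ=\langle Q\rangle=399+24+12=435=15\cdot29.$$
By (3),
$$\overline\delta(M)\le\frac15\Big(1-\frac1m\Big)+\frac{15}{29m}=\frac15+\frac{46}{145m}\le c(2m).$$

### 5.5. The case $A^4\pi_1\simeq A^4\pi_2$

Let $D=\{X\ne Y\}$. Write the Satake parameters of the two adjoint lifts as $\{u^{\pm1},1\}$ and $\{w^{\pm1},1\}$. Then $\{u^{\pm1},u^{\pm2}\}=\{w^{\pm1},w^{\pm2}\}$.

On $D$ we have $w\ne u^{\pm1}$, so $w=u^{\pm2}$ and $u=w^{\pm2}$. Hence $u^3=1$ or $u^5=1$. The first would give $w=u^{\pm1}$, so $u$ is a primitive fifth root of unity. Consequently
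$$\{X,Y\}=\Big\{\frac{3\pm\sqrt5}2\Big\}\ \text{ on }D,\qquad 1_D=\frac{(x-y)^2}5.\tag{5}$$

By Lemma 1, $1_D$ is balanced with mean $2/5$. Also $(1-x-y+x_4)^2/16$ is a balanced majorant of $1_Z$, with mean $1/4$. Suppose that $M\setminus Z$ lies, up to a set of density zero, in a fibre of a Hecke character, and that this fibre has density $\tau$. Since $M\cap D=\emptyset$, we get
$$\overline\delta(M)\le\tfrac14(1-\tau)+\tfrac35\tau=\tfrac14+\tfrac7{20}\tau.\tag{6}$$
Taking the fibre $T$ settles the case $m=\infty$. It also settles odd $n$, since then $n\mid m$. For the remaining cases there are two possibilities.

**(a) $A^3\pi_1\simeq A^3\pi_2\otimes\chi$ for some $\chi$.** Then $a(X-2)=\chi b(Y-2)$. On $D$, the factors $X-2$ and $Y-2$ have opposite signs, so
$$|a-\chi b|^2=(\sqrt X+\sqrt Y)^2=5.$$
Since $\mathbb E|a-\chi b|^2=2=5\,\delta(D)$, it follows that $\mathbb E[|a-\chi b|^21_{D^c}]=0$.

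By Lemma 1, $\chi^2=\psi$, so $\chi=\pm\zeta$ on $M\setminus Z$. At a prime of $M\setminus Z$ with $\chi=-\zeta$, we must have $X=Y=2$ and hence $|a-\chi b|^2=8$. Such primes therefore have density zero. Applying (6) to $\{\chi=\zeta\}$ gives $\overline\delta(M)\le\frac14+\frac7{20n}\le c(n)$.

**(b) There is no such $\chi$.** On $T$, put $t=(p-q)^2$. By Lemma 5 and (5),
$$\mathbb E_Tt=2,\qquad\mathbb E_Tt^2=10,\qquad\mathbb E_T[t1_D]=\tfrac15\langle(p-q)^2(p^2-q^2)^2\rangle=\tfrac65.$$
On $D\cap T$ we have $t\in\{1,5\}$, so $t^2=6t-5$. Hence $\mathbb E_T[t^21_D]=26/5$. The majorant $1_{D^c}(1-t/6)^2$ of $1_M$ therefore has mean
$$\tfrac35-\tfrac13\cdot\tfrac45+\tfrac1{36}\cdot\tfrac{24}5=\tfrac7{15}$$
on $T$. It follows that
$$\overline\delta(M)\le\frac14+\frac{13}{60m}\le\frac14+\frac{13}{30n}.$$
This is at most $c(n)$ for $n=2,4,6$.

Only case (b) with even $n\ge8$ remains. The next lemma shows that case (b) never occurs. The reduction to multiplicity one for $\mathrm{Sp}_4$ was suggested by Ramakrishnan and Shahidi [RS, §6].

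**Lemma 6.** *If $\pi_1,\pi_2$ are general and $A^4\pi_1\simeq A^4\pi_2$, then $A^3\pi_1$ is a twist of $A^3\pi_2$.*

*Proof.* We use two results.

(i) [GT, Theorem 12.1] Let $\Pi$ be cuspidal on $\mathrm{GL}_4$, and suppose the partial $L$-function $L(s,\Pi,\wedge^2\otimes\omega^{-1})$ has a pole at $1$. Then $\Pi$ is the transfer of a globally generic cuspidal representation of $\mathrm{GSp}_4$ with central character $\omega$.

(ii) Fix a Whittaker datum for $\mathrm{Sp}_4$ and a cuspidal representation $\Phi$ of $\mathrm{GL}_5$. At most one irreducible space of cusp forms on $\mathrm{Sp}_4(\mathbb A_F)$ is generic for this datum and has standard transfer $\Phi$.

Statement (ii) follows from [Ar, Theorems 1.5.1 and 1.5.2]. Each member of the global packet of $\Phi$ occurs at most once. Each local packet is induced from an essentially tempered packet, which has exactly one generic member for the given datum ([At], and [Ko, Vo] at archimedean places). Parabolic induction preserves this uniqueness, by heredity of Whittaker models.

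After twisting, assume that each $\omega_i$ is trivial on $\mathbb R_{>0}$. Since $\wedge^2A^3\pi_i\otimes\omega_i^{-1}=1\boxplus A^4\pi_i$, statement (i) gives a generic cuspidal $\sigma_i$ on $\mathrm{GSp}_4$ that transfers to $A^3\pi_i$.

The restrictions to $\mathrm{Sp}_4(\mathbb A_F)$ of the forms in $\sigma_i$ form a direct sum of irreducible cuspidal spaces with standard transfer $A^4\pi_i$. The Whittaker integral is nonzero on one of these summands. By (ii), there are $f_i\in\sigma_i$ with the same nonzero restriction.

Consider
$$I(g)=\int_{\mathrm{Sp}_4(F)\backslash\mathrm{Sp}_4(\mathbb A_F)}f_1(hg)\overline{f_2(hg)}\,dh.$$
This continuous function is nonzero at $1$. Through the similitude character, it factors through the compact group $F^\times\mathbb R_{>0}\backslash\mathbb A_F^\times$. It therefore has a nonzero Fourier coefficient. That coefficient gives a nonzero invariant Hermitian pairing between $\sigma_1$ and a twist $\sigma_2\otimes\chi$. Thus $\sigma_1\simeq\sigma_2\otimes\chi$, and so $A^3\pi_1\simeq A^3\pi_2\otimes\chi$. ∎

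This completes the proof of Proposition 4. ∎

## 6. Proof of the Theorem

### The lower bounds

If $\pi_1\simeq\pi_2\otimes\chi$, then $S=\{a\ne0,\ \chi\ne\zeta\}$, and Proposition 2 gives rows 1 and 2.

For twist-inequivalent pairs, Propositions 3 and 4 give all four rows, because
$$d_4(n)>\tfrac38\ge d_3(n)>\tfrac14\ge d_1(n),\qquad d_4(n)>d_2(n).$$
For $n\ge8$ these comparisons also hold with $\frac34-\frac{13}{30n}$ in place of $d_4(n)$. So rows 1–3 do not use Lemma 6.

### Sharpness

Every finite solvable group is a Galois group over $\mathbb Q$ by Shafarevich's theorem. Its irreducible two-dimensional representations are cuspidal automorphic by the Langlands–Tunnell theorem. By Chebotarev's theorem, in the solvable examples it is enough to give a finite group and two representations $\rho_1,\rho_2$. The examples for rows 1, 2 and 4 adapt those of Serre and Walji (see [Wa1] and [Ts]). Write $\mu_n$ for the group of $n$-th roots of unity.

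**Rows 1 and 2.** Let $\rho$ be the standard representation of $G_0\subset SU(2)$. Take $G_0=Q_8$ for row 1 and the binary octahedral group for row 2. The trace of $\rho$ is nonzero with probability $1/4$ or $5/8$ respectively.

On $G_0\times\mu_n$, take $\rho_1=\rho\otimes\chi$ and $\rho_2=\rho$, where $\chi$ is the second projection. Then $\delta(S)=\frac14(1-\frac1n)$ or $\frac58(1-\frac1n)$. For $n=\infty$, use $\mu_2$ in place of $\mu_n$.

**Row 3.** Let $J\subset(\mathbb C^\times)^4$ be a finite subgroup stable under $(z_1,z_2,z_3,z_4)\mapsto(z_2,z_1,z_4,z_3)$. Induce the characters $z_1$ and $z_3$ to $J\rtimes\mathbb Z/2$. Then $\delta(S)=\frac12(1-\beta)$, where $\beta$ is the proportion of $J$ on which $z_1+z_2=\zeta(z_3+z_4)$.

- For $n=2$, take $J=\{z\in\mu_4^4:z_1z_2=z_3z_4\}$. The equation holds exactly when $\{z_1,z_2\}=\{-z_3,-z_4\}$ as multisets. This gives $4+2\cdot12=28$ of the 64 elements, so $\beta=7/16$.
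- For $n=4$, take $J=\{z\in\mu_4^4:z_1z_2z_3z_4=1\}$. Both sides vanish on 8 elements. The other solutions have $z_3z_4=\pm i$ and $\{z_1,z_2\}=\{\zeta z_3,\zeta z_4\}$, and there are 16 of them. So $\beta=3/8$.
- Otherwise take $J=\{(\pm u,\pm u,\pm1,\pm1):u\in\mu_n\}$ with independent signs, using only $u=1$ if $n=\infty$. Then $\beta=\frac14+\frac1{4\,\mathrm{lcm}(2,n)}$.

In each case both induced representations are irreducible. They are twist-inequivalent, because some element of $J$ has $z_1=z_2$ and $z_3=-z_4$.

**Row 4, $n=2,4,6$.** Let $G$ be the group of pairs $(g_1,g_2)$ of elements of the binary tetrahedral group with $g_1Q_8=g_2Q_8$. Let $\rho_1,\rho_2$ be the two projections. In (4) we have $z=3/16$.

- For $n=2$, we have $m=1$ and $w=11/16$. So $\delta(M)=17/32$.
- For $n=4$, pass to $G\times\mu_4$ and twist $\rho_1$ by the projection to $\mu_4$. Then $m=2$ and $w=11/16$. So $\delta(M)=23/64$.
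- For $n=6$, twist $\rho_1$ by a cubic character of $G$. Then $m=3$ and $w=1$. So $\delta(M)=17/48$.

**Row 4, other $n$.** Take an odd icosahedral Artin representation $\rho$ over $\mathbb Q$. Its image lies in $U(1)\cdot\mathrm{SL}_2(\mathbb F_5)\subset U(2)$. Let $\rho'$ be obtained by applying an outer automorphism of $\mathrm{SL}_2(\mathbb F_5)$ while fixing scalars. Then $\rho'$ is also odd, and both are automorphic [KW].

Over the 15 involutions of $\mathfrak A_5$, both traces vanish. Over the 21 elements of order 1 or 3, they are equal and nonzero. Over the 24 elements of order 5, their absolute values differ.

Let $\chi$ be a Dirichlet character of order $n$ whose field is linearly disjoint from that of $\rho$. Take $\chi=1$ if $n=\infty$. For the pair $(\rho\otimes\chi,\rho')$,
$$\delta(M)=\frac{15}{60}+\frac{21}{60n}=\frac14+\frac7{20n}.$$
This completes the proof of the Theorem. ∎

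## References

- [AC] J. Arthur, L. Clozel, *Simple algebras, base change, and the advanced theory of the trace formula*, Ann. of Math. Stud. 120 (1989).
- [AG+] H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. Mínguez, S. W. Shin, *Local intertwining relations and co-tempered A-packets of classical groups*, arXiv:2410.13504.
- [Ar] J. Arthur, *The endoscopic classification of representations*, AMS Colloq. Publ. 61 (2013).
- [At] H. Atobe, *On the uniqueness of generic representations in an L-packet*, IMRN (2017).
- [BBR] V. Blomer, F. Brumley, M. Radziwiłł, *Joint Linnik problems*, arXiv:2603.05609.
- [GJ] S. Gelbart, H. Jacquet, *A relation between automorphic representations of GL(2) and GL(3)*, Ann. Sci. ÉNS 11 (1978).
- [GT] W. T. Gan, S. Takeda, *The local Langlands conjecture for GSp(4)*, Ann. of Math. 173 (2011).
- [HD] C. Halleck-Dubé, *The weighted fundamental lemma for non-split groups*, arXiv:2611.26750.
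- [JS] H. Jacquet, J. Shalika, *On Euler products and the classification of automorphic representations I, II*, Amer. J. Math. 103 (1981).
- [Ki] H. Kim, *Functoriality for the exterior square of GL₄ and the symmetric fourth of GL₂*, J. Amer. Math. Soc. 16 (2003).
- [Ko] B. Kostant, *On Whittaker vectors and representation theory*, Invent. Math. 48 (1978).
- [KS1] H. Kim, F. Shahidi, *Functorial products for GL₂×GL₃ and the symmetric cube for GL₂*, Ann. of Math. 155 (2002).
- [KS2] H. Kim, F. Shahidi, *Cuspidality of symmetric powers with applications*, Duke Math. J. 112 (2002).
- [KW] C. Khare, J.-P. Wintenberger, *Serre's modularity conjecture I, II*, Invent. Math. 178 (2009).
- [R1] D. Ramakrishnan, *A refinement of the strong multiplicity one theorem for GL(2)*, Invent. Math. 116 (1994).
- [R2] D. Ramakrishnan, *Modularity of the Rankin–Selberg L-series, and multiplicity one for SL(2)*, Ann. of Math. 152 (2000).
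- [RS] D. Ramakrishnan, F. Shahidi, *Siegel modular forms of genus 2 attached to elliptic curves*, Math. Res. Lett. 14 (2007).
- [Sh] F. Shahidi, *On certain L-functions*, Amer. J. Math. 103 (1981).
- [Ts] K. M. Tsang, *Comparing Hecke eigenvalues for pairs of automorphic representations for GL(2)*, arXiv:2408.01643.
- [Vo] D. Vogan, *Gelfand–Kirillov dimension for Harish-Chandra modules*, Invent. Math. 48 (1978).
- [Wa1] N. Walji, *Further refinement of strong multiplicity one for GL(2)*, Trans. Amer. Math. Soc. 366 (2014).
- [Wa2] N. Walji, *On the occurrence of Hecke eigenvalues and a lacunarity question of Serre*, Math. Res. Lett. 21 (2014).
- [Wo] P.-J. Wong, *Refinements of strong multiplicity one for GL(2)*, arXiv:2203.10436.
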